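\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\lb}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\gm}{\gamma}
\newcommand{\vi}{\varphi}
\newcommand{\vk}{\varkappa}
\newcommand{\Gm}{\Gamma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
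\DeclareMathOperator{\im}{Im}

\begin{document}

\centerline{\textbf{\Large The weight problem for the Cauchy singular operator}}
\centerline{\textbf{\Large in H\"older spaces}}

\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We characterize the weights $\rho$ for which the Cauchy singular operator $S_\Gm$ along a chord-arc
curve is bounded in the generalized H\"older space $H_0^\om(\Gm,\rho)$. The nodes of the weight may
form an arbitrary closed set, and elsewhere the weight is only assumed to be positive and
continuous. For locally regular weights we obtain a criterion on every Jordan curve, rectifiable or
not, in terms of the fractional perimeter of its interior. As an application, we find a Fredholm
criterion and the defect numbers for singular integral equations on chord-arc curves whose
coefficients may have uncountably many discontinuities.
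\end{abstract}

\section{Introduction}

Morrey and H\"older spaces are two parts of the Campanato scale $\mathcal{L}^{p,\lb}$, see
\cite{Ca}. On a chord-arc curve one gets Morrey spaces for $\lb<1$ and H\"older spaces of order
$\al=\frac{\lb-1}{p}$ for $1<\lb<1+p$. With singular integral equations in view, N.~Samko
\cite{S1} studied the Cauchy singular operator
\begin{equation}\label{S}
Sf(t)=S_\Gm f(t)=\frac{1}{\pi i}\int_\Gm\frac{f(\tau)\,d\tau}{\tau-t}
\end{equation}
in Morrey spaces whose weight is a finite product of radial functions; the equations themselves
are treated in \cite{S2}. For $\rho(t)=\prod|t-t_k|^{\bt_k}$ her condition reads
\begin{equation}\label{range}
\frac{\lb-1}{p}<\bt_k<\frac{\lb-1}{p}+1 .
\end{equation}
For $\lb>1$ the same inequalities are the classical condition for weighted H\"older spaces
\cite{Du}.

What one would like to have is a description of \emph{all} admissible weights and curves, and a
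solvability theory built on it. In Lebesgue spaces this exists, thanks to Hunt, Muckenhoupt and
Wheeden \cite{HMW}, David \cite{Da} and Simonenko \cite{Si}; see \cite{BK}. In this paper we
construct such a theory for the H\"older part of the scale, the setting in which singular integral
equations were first developed \cite{Mu}. General weights for $\lb<1$ are not treated here; that
question is discussed in \cite{Le}.

Without a weight, the boundedness of $S$ in H\"older spaces is the Plemelj--Privalov theorem. Salaev
\cite{Sa} proved it for Carleson curves, and the rectifiable curves on which it holds were described
by Salaev, Guseinov and Seifullaev \cite{SGS} and Guseinov \cite{Gu}. Non-rectifiable curves were
considered by Kats \cite{Ka}, and multidimensional versions are in \cite{MMV}, \cite{MMMM}. The
weighted results known to us concern finitely many nodes and weights of a prescribed form: power
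weights in Duduchava \cite{Du}, Soldatov \cite{So} and Duduchava--Speck \cite{DS}, and almost
monotonic radial weights in \cite{S3}. We are not aware of an analogue of the Muckenhoupt condition
for these spaces.

Let $Z\subset\Gm$ be any closed set of nodes, $d(t)$ the distance to $Z$, and $\om$ the modulus of
continuity defining the space. Put $w=\om(d)/|\rho|$. Our main result, Theorem \ref{main}, says
that on a chord-arc curve, for an arbitrary weight $\rho$ positive and continuous off $Z$, the
operator $S$ is bounded if and only if
\begin{equation}\label{reg0}
\left|\frac{\rho(\tau)}{\rho(t)}-1\right|\le C\,\frac{\om(|\tau-t|)}{\om(d(t))}
\qquad\text{for } |\tau-t|\le\dl_0d(t)
\end{equation}
with some $\dl_0>0$, and
\begin{equation}\label{W}
\int_{\Gm\setminus Z}\frac{w(\tau)\,|d\tau|}{|\tau-t|+d(t)}\le Cw(t),\qquad t\in\Gm\setminus Z .
\end{equation}
When $Z$ has zero length, \eqref{W} means that $Z$ is porous and that both $w$ and $d^\dl w$ are
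Muckenhoupt $A_1$ weights for some $\dl>0$. For $\rho=d^\bt$ and $\om(r)=r^\al$, the range
\eqref{range} is replaced by $\al<\bt<\al+1-\dim_AZ$, where $\dim_A$ is the Assouad dimension.

For weights subject to \eqref{reg0} we remove all restrictions on the Jordan curve (Theorem
\ref{general}). The curve and the weight then interact. For instance, a cusp at a node
\emph{enlarges} the range \eqref{range}. Finally, Theorem \ref{fred} gives a Fredholm criterion for
scalar singular integral operators on chord-arc curves, with coefficients which may be
discontinuous at every point of $Z$. It is the H\"older counterpart of the $L^p$ criteria of
Simonenko \cite{Si} and Rochberg \cite{Ro}.

Several tools are borrowed. The passage from contour integrals to area integrals was used for such
questions by Dyn'kin \cite{Dy} and Kats \cite{Ka}. Fractional perimeters appear in Visintin
\cite{Vi}, and Lemma \ref{dual} is a local form of the familiar duality of Besov spaces. The choice
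of a solution with the highest order of vanishing at infinity in Section \ref{sec6} comes from the
classical theory \cite{Mu}.

Section \ref{sec2} contains definitions. In Section \ref{sec3} we show that the fractional
perimeter measures the size of contour integrals of H\"older functions. This leads in Section
\ref{sec4} to the criterion on arbitrary curves. In Section \ref{sec5} we prove, by a reflection
argument, that \eqref{reg0} is necessary on chord-arc curves, and deduce the main theorem. Section
\ref{sec6} is devoted to singular integral equations.

\section{Preliminaries}\label{sec2}

\subsection{Weighted generalized H\"older spaces}

Let $\Gm$ be a positively oriented Jordan curve of diameter $1$, with interior $G=G^+$ and exterior
$G^-$. Let $Z\subsetneq\Gm$ be closed, possibly empty, and put
$$\Gm'=\Gm\setminus Z,\qquad d(z)=\min\{1,\dist(z,Z)\}.$$
Since $Z$ may contain arcs, open contours are included. We write $B(z,r)$ for an open disc, $kB$ for
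its concentric dilate, and $\Gm(t,r)=\Gm\cap B(t,r)$. Constants implied by $\lesssim$ and $\approx$
may depend on the fixed data, but not on points, radii or test functions.

Throughout, $\om$ is increasing on $(0,\infty)$, $\om(r)/r$ is decreasing, and for some
$0<\al_0\le\al_1<1$
$$(R/r)^{\al_0}\lesssim\om(R)/\om(r)\lesssim(R/r)^{\al_1},\qquad 0<r\le R.$$
Near the origin this is the usual assumption that the Matuszewska--Orlicz indices of $\om$ lie in
$(0,1)$. It gives the Zygmund conditions
\begin{equation}\label{zyg}
\sum_{k\ge0}\om(2^{-k}r)\lesssim\om(r),\qquad\sum_{k\ge0}2^{-k}\om(2^kr)\lesssim\om(r).
\end{equation}
We put
$$[F]_E=\sup_{x\ne y\in E}\frac{|F(x)-F(y)|}{\om(|x-y|)},\qquad[F]=[F]_{\CC}.$$
Note that the distance is always the Euclidean one. We often use the following product rule: if
$|F|\lesssim\om(r)$, $[F]_B\lesssim1$ and $|\theta|+r|\nabla\theta|\le K$ on a disc $B$ of radius
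$r$, then $[\theta F]_B\lesssim K$.

A \emph{weight} is a continuous function $\rho:\Gm'\to\CC\setminus\{0\}$; complex weights will be
needed in Section \ref{sec6}. The space $H_0^\om(\Gm,\rho)$ consists of the functions $f$ on $\Gm'$
for which $g=\rho f$, extended by zero to $Z$, satisfies
$$\|f\|:=\sup_\Gm|g|+[g]_\Gm<\infty .$$
For $Z=\emptyset$ and $\rho=1$ we write $H^\om(\Gm)$. The growth allowed for $f$ is described by
$$w(t)=\frac{\om(d(t))}{|\rho(t)|}.$$

\subsection{On regular weights}

\begin{definition}
A weight $\rho$ is \emph{regular} if \eqref{reg0} holds for $t,\tau\in\Gm'$ with some $C$ and
$\dl_0>0$.
\end{definition}

Products of regular weights are regular, and so are the powers $d^\bt$. Decreasing $\dl_0$, we
assume that $\dl_0\le\frac12$ and that the left side of \eqref{reg0} is at most $\frac12$. For a
regular weight and any fixed $0<\dl\le\dl_0$,
\begin{equation}\label{norm}
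\|f\|\approx\sup_{t\in\Gm'}\left(\frac{|f(t)|}{w(t)}+|\rho(t)|\sup_{0<|\tau-t|\le\dl d(t)}
\frac{|f(\tau)-f(t)|}{\om(|\tau-t|)}\right).
\end{equation}
Indeed, $|g|\lesssim\|f\|\om(d)$, and conversely a bound $|g|\lesssim\om(d)$ controls $g(\tau)-g(t)$
when $|\tau-t|>\dl d(t)$. For the remaining pairs we use
$g(\tau)-g(t)=\rho(\tau)(f(\tau)-f(t))+(\rho(\tau)-\rho(t))f(t)$. In particular,
\begin{equation}\label{bump}
\|F\|\lesssim|\rho(t)|\,[F]\qquad\text{if $F$ vanishes outside } B(t,\tfrac12\dl_0d(t)),\quad t\in\Gm'.
\end{equation}

Fix $0<\ve\le\dl_0/100$. By the Vitali covering lemma there are discs
$$B_j=B(t_j,r_j),\qquad t_j\in\Gm',\quad r_j=\ve d(t_j),$$
which cover $\Gm'$ and for which the $\frac15B_j$ are disjoint. On $10B_j$ we have $d\approx r_j$,
so the discs $10B_j$ have bounded overlap and form a locally finite family in $\CC\setminus Z$. Put
$\rho_j=|\rho(t_j)|$; then $|\rho|\approx\rho_j$ on $\Gm\cap10B_j$. We fix smooth functions
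$\chi_j\ge0$ supported in $2B_j$, with $\chi_j+r_j|\nabla\chi_j|\lesssim1$ and $\sum\chi_j=1$ on
$\Gm'$.

Let $f\in H_0^\om(\Gm,\rho)$. Extend its real and imaginary parts from $\Gm\cap2B_j$ by McShane's
formula and multiply by $\chi_j$. This gives a function $F_j$ on $\CC$ such that
\begin{equation}\label{ext}
F_j=\chi_jf\ \text{ on }\Gm,\qquad F_j=0\ \text{ outside }2B_j,\qquad[F_j]\lesssim\|f\|/\rho_j .
\end{equation}

\subsection{The case of non-rectifiable curves}

For a Lipschitz function $F$ with compact support in $\CC$ we put
$$I(F)=\frac1\pi\int_G\db F\,dA,\qquad TF(z)=\frac1\pi\int_G\frac{\db F(\zeta)}{\zeta-z}\,dA(\zeta),$$
\begin{equation}\label{defC}
\cC F=1_GF+TF\ \text{ on }\CC\setminus\Gm,\qquad SF=F+2TF\ \text{ on }\Gm .
\end{equation}
The function $TF$ is continuous, and $TF(z)=I\big(F/(\cdot-z)\big)$ if $F$ vanishes near $z$. The
function $\cC F$ is analytic off $\Gm$, and its boundary values from $G^\pm$ are
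$\cC^\pm F=\frac12(SF\pm F)$. If $F=0$ on $\Gm$, then $1_GF$ is Lipschitz and
$\db(1_GF)=1_G\db F$, so that $1_GF+TF=0$ by Pompeiu's formula. Hence $\cC F$ and $SF$ depend only
on $F|_\Gm$.

If $\Gm$ is rectifiable, Green's formula shows that $I(F)=\frac1{2\pi i}\int_\Gm F\,d\tau$ and that
$\cC F$ is the usual Cauchy integral. By Privalov's lemma $SF$ is then the principal value \eqref{S}
almost everywhere.

\begin{definition}\label{bdd}
Let $\rho$ be regular. We say that $S$ is \emph{bounded} in $H_0^\om(\Gm,\rho)$ if
$\|Sf\|\lesssim\|f\|$ for all Lipschitz functions $f$ with compact support in $\Gm'$.
\end{definition}

We shall see that $S$ then has a natural bounded extension to the whole space.

\section{Contour integrals and the fractional perimeter}\label{sec3}

The \emph{fractional perimeter} of $G$ in a disc $B$ is
$$\cP(B)=\int_{B\cap G}\int_{B\setminus G}\frac{\om(|x-y|)}{|x-y|^3}\,dA(x)\,dA(y).$$
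We say that $F_n\to F$ \emph{boundedly} if the convergence is uniform and $\sup[F_n]<\infty$.

\begin{lemma}\label{dual}
Let $B$ be a disc of radius $r$.\\
i) If $F$ is Lipschitz and vanishes outside $B$, then $|I(F)|\lesssim[F]\,\cP(2B)$. If
$\cP(2B)<\infty$ and such functions $F_n$ tend to $0$ boundedly, then $I(F_n)\to0$.\\
ii) $\cP(B)\lesssim\sup\{|I(F)|:\ F\in C_0^\infty(2B),\ [F]\le1\}$.
\end{lemma}

\begin{proof}
Let $\eta\ge0$ be smooth, even and supported in the unit disc, with integral $1$. Put
$s_k=2^{-k}r/10$, $\eta_k=s_k^{-2}\eta(\cdot/s_k)$, $u=1_G$ and $u_k=u*\eta_k$.

\emph{The case i).} We have $\pi I(F)=-\lim_n\int(F*\eta_n)\,\db u_n$. Since
$\eta_{k+1}*\eta_{k+1}-\eta_k*\eta_k=(\eta_{k+1}-\eta_k)*(\eta_{k+1}+\eta_k)$, it follows that
$$-\pi I(F)=\int(F*\eta_0)\,\db u_0+\sum_{k\ge0}\int\big(F*(\eta_{k+1}-\eta_k)\big)\,\db(u_{k+1}+u_k).$$
The first factors vanish outside $\frac32B$ and are $O([F]\om(s_0))$ and $O([F]\om(s_k))$
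respectively. Moreover,
$$|\nabla u_k(x)|\lesssim s_k^{-3}\int_{|y-x|<s_k}|u(y)-u(x)|\,dA(y),\qquad
\sum_{s_k>|x-y|}\frac{\om(s_k)}{s_k^3}\lesssim\frac{\om(|x-y|)}{|x-y|^3}.$$
This proves the estimate. The second assertion follows by dominated convergence in the series.

\emph{The case ii).} Let $N$ be the supremum, and let $\|\cdot\|_1$ be the norm of
$L^1(\frac32B)$. Since $u$ is real, $|\int u\,\dv V|\lesssim N[V]$ for every real vector field
$V\in C_0^\infty(2B)$. Let $\Theta$ be a smooth real field supported in the unit disc and
$\Theta_k=s_k^{-2}\Theta(\cdot/s_k)$. We claim that
\begin{equation}\label{theta}
\sum_{k\ge0}\om(s_k)\,\|u*\dv\Theta_k\|_1\lesssim N .
\end{equation}
Let $\sigma_k$ be the sign of $u*\dv\Theta_k$ on $\frac32B$ and zero elsewhere. The $n$-th partial
sum in \eqref{theta} equals $-\int u\,\dv V$, where
$V=\sum_{k\le n}\om(s_k)\,\sigma_k*\Theta_k(-\,\cdot)$. The $k$-th term of $V$ is $O(\om(s_k))$ and
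has gradient $O(\om(s_k)/s_k)$. Hence $[V]\lesssim1$ by \eqref{zyg}, which proves \eqref{theta}.

We apply \eqref{theta} to the fields $(\eta,0)$, $(0,\eta)$ and
$\Theta(x)=x\int_1^2\lb\eta(\lb x)\,d\lb$. For the last one, $s_k\dv\Theta_k=\eta_{k+1}-\eta_k$.
Thus
\begin{equation}\label{two}
\sum_k\om(s_k)\|\nabla u_k\|_1+\sum_k\frac{\om(s_k)}{s_k}\|u_{k+1}-u_k\|_1\lesssim N .
\end{equation}
For every $h$ and $k$,
$$\int_{B\cap(B-h)}|u(x+h)-u(x)|\,dA(x)\le|h|\,\|\nabla u_k\|_1+2\sum_{i\ge k}\|u_{i+1}-u_i\|_1 .$$
For $|h|<2r$ choose $k$ with $s_k\approx|h|$, multiply by $\om(|h|)/|h|^3$ and integrate in $h$.
Since $\sum_{k\le i}\om(s_k)/s_k\lesssim\om(s_i)/s_i$, we find that $\cP(B)$ is at most a constant
times the left side of \eqref{two}.
\end{proof}

Recall that a rectifiable curve $\Gm$ is a \emph{Carleson curve} if $|\Gm(t,r)|\lesssim r$, where
$|\cdot|$ denotes length. It is a \emph{chord-arc curve} if the shorter arc between any two points
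$t,\tau$ has length $O(|t-\tau|)$. A chord-arc curve is a Carleson curve and a quasicircle. In
particular, every disc $B(t,r)$ with $t\in\Gm$ and $r\le1$ then contains discs of radius
$\approx r$ in each of $G^+$ and $G^-$.

\begin{lemma}\label{carl}
Let $r\le1$. On a Carleson curve $\cP(B(z,r))\lesssim r\om(r)$ for all $z\in\CC$. On a chord-arc
curve $\cP(B(t,r))\approx r\om(r)$ for $t\in\Gm$.
\end{lemma}

\begin{proof}
For a point of $G$ at distance $s$ from $\Gm$, the inner integral in $\cP$ is $O(\om(s)/s)$ by
\eqref{zyg}. The points of $B(z,r)$ within $s\le2r$ of a Carleson curve have area $O(rs)$. Summing
over dyadic $s$ gives the upper bound. The two discs just mentioned give the lower bound.
\end{proof}

\section{Singular Cauchy operator along arbitrary Jordan curves}\label{sec4}

Let $\rho$ be regular. The criterion consists of a Morrey type condition on the curve,
\begin{equation}\label{A}
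\cP(B(z,r))\lesssim r\om(r),\qquad z\in\CC,\quad0<r\le\tfrac12d(z),
\end{equation}
and a condition which couples the curve with the weight,
\begin{equation}\label{B}
\sum_j\frac{\cP(4B_j)}{\rho_j\,(|t-t_j|+d(t))}\lesssim w(t),\qquad t\in\Gm' .
\end{equation}

\subsection{A local estimate}

\begin{lemma}\label{local}
Assume \eqref{A}, and let $B=B(t,r)$ with $t\in\Gm'$ and $r\le d(t)/100$. Then $T$ extends, by
continuity under bounded convergence, to all $F$ which vanish outside $B$ and have $[F]<\infty$. For
these $F$ the functions \eqref{defC} still depend only on $F|_\Gm$. If $[F]\le1$, then
\begin{equation}\label{near}
\sup_{3B}|TF|\lesssim\om(r),\qquad[TF]_{3B}\lesssim1,
\end{equation}
\begin{equation}\label{far}
|TF(z)|+|z-t|\,|\nabla TF(z)|\lesssim\frac{\cP(2B)}{|z-t|},\qquad z\notin2B .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $F$ is Lipschitz and $[F]\le1$. Estimate \eqref{far} is Lemma \ref{dual}\,i)
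applied to $F/(\cdot-z)$ and $F/(\cdot-z)^2$.

Let $\theta$ be a smooth function equal to $1$ on $B(0,3)$ and to $0$ outside $B(0,4)$. Given
$z\in3B$ and $0<s\le4r$, put $s_k=2^{-k}s$, $\theta_k(\zeta)=\theta((\zeta-z)/s_k)$ and
$\psi_k=\theta_k-\theta_{k+1}$. If $H$ is Lipschitz and vanishes outside $B(z,3s)$, then
\begin{equation}\label{series}
TH(z)=H(z)\,T\theta_0(z)+\sum_{k\ge0}I\left(\frac{(H-H(z))\psi_k}{\cdot-z}\right),
\end{equation}
because $T((H-H(z))\theta_k)(z)=O(s_k)$. Clearly $|T\theta_0(z)|\lesssim1$. The $k$-th function
under $I$ vanishes outside $B(z,4s_k)$ and has seminorm $O([H]/s_k)$. By Lemma \ref{dual}\,i) and
\eqref{A}, the $k$-th term is $O([H]\om(s_k))$. Therefore
\begin{equation}\label{point}
|TH(z)|\lesssim[H]\,\om(s).
\end{equation}
With $H=F$ and $s=2r$ this is the first estimate in \eqref{near}.

For the second it suffices to consider $z,z'\in3B$ with $0<\dl=|z-z'|\le r$. Keep $s=2r$, choose $m$
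with $\dl\le s_m<2\dl$, and write
$$F=F(z)\theta_0+(F-F(z))\theta_m+\sum_{k<m}(F-F(z))\psi_k .$$
We estimate the increment of $T$ of each term between $z$ and $z'$. For the first term it is
$O(\om(r)\dl/r)=O(\om(\dl))$. For the second it is $O(\om(\dl))$, by \eqref{point} used at $z$ and
at $z'$. For the $k$-th term of the sum it equals
$$I\left(\frac{(z-z')(F-F(z))\psi_k}{(\cdot-z)(\cdot-z')}\right)=O\left(\dl\,\frac{\om(s_k)}{s_k}\right).$$
These quantities add up to $O(\om(\dl))$ by \eqref{zyg}. This proves \eqref{near}.

Now let only $[F]<\infty$. Suitable mollifications of $(|F|-\frac1n)_+F/|F|$ tend to $F$ boundedly
and vanish wherever $F$ does. By Lemma \ref{dual}\,i) and dominated convergence in \eqref{series},
$TF_n\to0$ pointwise whenever Lipschitz functions $F_n$ vanishing outside $B$ tend to $0$
boundedly. So the extension of $T$ is well defined, and the estimates pass to the limit. So does the
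identity $1_GF+TF=0$ for $F$ vanishing on $\Gm$.
\end{proof}

\subsection{The criterion of boundedness}

\begin{theorem}\label{general}
Let $\Gm$ be any Jordan curve, $Z\subsetneq\Gm$ any closed set and $\rho$ a regular weight. The
operator $S$ is bounded in $H_0^\om(\Gm,\rho)$ if and only if \eqref{A} and \eqref{B} hold.

In this case the series $Sf=\sum_jS(\chi_jf)$ and $\cC f=\sum_j\cC(\chi_jf)$ converge, on $\Gm'$ and
on $\CC\setminus\Gm$ respectively, for every $f\in H_0^\om(\Gm,\rho)$. The function $\cC f$ is
continuous up to $\Gm'$ from both sides, with $\cC^\pm f=\frac12(Sf\pm f)$, and
\begin{equation}\label{off}
\|Sf\|\lesssim\|f\|,\qquad|\cC f(z)|\lesssim\|f\|\,w(t)\quad\text{for }\
t\in\Gm',\ |z-t|\le\tfrac\ve2d(t).
\end{equation}
\end{theorem}

If $\Gm$ is rectifiable and $f$ is integrable on $\Gm'$, then $\cC f$ is the usual Cauchy integral
over $\Gm'$, by dominated convergence. Hence $Sf$ is again given by \eqref{S} almost everywhere on
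$\Gm'$.

\begin{proof}
\emph{The ``if'' part.} Let $\|f\|\le1$, take $F_j$ from \eqref{ext}, and apply Lemma \ref{local}
with $B=2B_j$. Fix $t\in\Gm'$ and let $D$ be the closed disc with centre $t$ and radius
$\frac\ve2d(t)$.

There are boundedly many $j$ with $t\in5B_j$. For them $D\subset6B_j$, $r_j\approx d(t)$ and
$\rho_j\approx|\rho(t)|$. So \eqref{near} gives $\sup_D|TF_j|\lesssim w(t)$ and
$[TF_j]_D\lesssim1/|\rho(t)|$.

For the other $j$ we have $d(t)\le d(t_j)+|t-t_j|\le(\frac1{5\ve}+1)|t-t_j|$. Hence $D$ does not
meet $4B_j$, and $|z-t_j|\approx|t-t_j|+d(t)$ on $D$. By \eqref{far} and \eqref{B}, the sum of
$\sup_D(|TF_j|+d(t)|\nabla TF_j|)$ over these $j$ is $O(w(t))$.

Thus $U=\sum_jTF_j$ converges uniformly on $D$, and
$$\sup_D|U|\lesssim w(t),\qquad[U]_D\lesssim1/|\rho(t)| .$$
The series also converges locally uniformly off $\Gm$, since \eqref{B} implies
$\sum\cP(4B_j)/\rho_j<\infty$. As $Sf=f+2U$ and $\cC f=1_G\sum F_j+U$, all the assertions follow
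from \eqref{norm}.

\emph{The ``only if'' part; condition \eqref{A}.} Let $t\in\Gm'$ and $s\le\frac14\dl_0d(t)$. Since
$\Gm$ is connected, it contains points $\tau_1,\tau_2$ at distances $3s$ and $4s$ from $t$. For
$F\in C_0^\infty(B(t,2s))$ with $[F]\le1$ put $f(\zeta)=(\zeta-\tau_1)(\zeta-\tau_2)F(\zeta)$. Then
$\|f\|\lesssim|\rho(t)|s^2$ by \eqref{bump}, and
$$Sf(\tau_1)-Sf(\tau_2)=2(\tau_1-\tau_2)\,I(F).$$
By \eqref{norm} the left side is $O(s^2\om(s))$. Hence $|I(F)|\lesssim s\om(s)$, and Lemma
\ref{dual}\,ii) gives $\cP(B(t,s))\lesssim s\om(s)$.

Now take any disc $B(z,r)$ with $r\le\frac12d(z)$, and put $c=\dl_0/100$. Pairs with $|x-y|\ge cr$
contribute $O(r\om(r))$ to its perimeter. The other pairs lie in boundedly many discs of radius
$2cr$ centred in $B(z,r)$. Such a disc either misses $\Gm$ and has zero perimeter, or lies in a disc
$B(t,4cr)$ of the kind just treated. This proves \eqref{A}.

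\emph{Condition \eqref{B}.} Fix $t\in\Gm'$. The boundedly many terms with $t\in9B_j$ are $O(w(t))$
by \eqref{A}. Let $J$ be a finite set of other indices. By Lemma \ref{dual}\,ii) there are
$H_j\in C_0^\infty(8B_j)$ such that $[H_j]\le1$, $I(H_j)\ge0$ and $I(H_j)\gtrsim\cP(4B_j)$. Put
$$f(\zeta)=\sum_{j\in J}\frac{\zeta-t}{\rho_j|t_j-t|}\,H_j(\zeta).$$
The $j$-th term has seminorm $O(1/\rho_j)$. By \eqref{norm} with $\dl=\ve/2$ and the bounded overlap
of the discs $10B_j$, we have $\|f\|\lesssim1$ uniformly in $J$ and $t$. Therefore
$$w(t)\gtrsim|Sf(t)|=2\sum_{j\in J}\frac{I(H_j)}{\rho_j|t_j-t|}
\gtrsim\sum_{j\in J}\frac{\cP(4B_j)}{\rho_j|t_j-t|},$$
and \eqref{B} follows.
\end{proof}

\begin{corollary}\label{PP}
The operator $S$ is bounded in $H^\om(\Gm)$ if and only if $\cP(B(z,r))\lesssim r\om(r)$ for all
$z\in\CC$ and $r\le\frac12$.
\end{corollary}

Indeed, for $Z=\emptyset$ the sum in \eqref{B} is finite. For rectifiable curves the unweighted
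problem was solved, in other terms, in \cite{SGS}, \cite{Gu}. By Lemma \ref{carl} the corollary
contains the theorem of \cite{Sa} on Carleson curves.

\begin{example}
Let $\Gm$ be smooth except for a cusp at the origin, near which
$G=\{x+iy:\ x>0,\ |y|<x^{1+\nu}\}$, $\nu>0$. Take $Z=\{0\}$, $\om(r)=r^\al$ and $\rho(t)=|t|^\bt$.
Condition \eqref{A} holds by Lemma \ref{carl}. For small $r_j$ the set $G\cap4B_j$ is a strip of
width $\approx r_j^{1+\nu}$, so $\cP(4B_j)\approx r_j^{1+(1+\nu)\al}$. Thus \eqref{B} becomes
$$\sum_{k\ge0}\frac{2^{-k(1+(1+\nu)\al-\bt)}}{2^{-k}+x}\lesssim x^{\al-\bt},\qquad0<x\le1 .$$
Consequently $S$ is bounded if and only if
$$\al\le\bt<\al+1+\nu\al .$$
For $\bt\ge\al+1$ the space contains non-integrable functions. The series for $Sf$ converges
because the contributions of the two sides of the cusp nearly cancel.
\end{example}

\section{Singular Cauchy operator along chord-arc curves}\label{sec5}

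From now on $\Gm$ is a chord-arc curve. Let $\vi_+$ map the unit disc conformally onto $G^+$, and
let $\vi_-$ map its exterior onto $G^-$ with $\vi_-(\infty)=\infty$. Both maps extend to
quasiconformal homeomorphisms of the plane, and these are quasisymmetric with a power distortion
function; see \cite{Po}, \cite{AIM}.

For a weight which is not known to be regular, \emph{boundedness} of $S$ means the following: for
each $f\in H_0^\om(\Gm,\rho)$ with compact support in $\Gm'$, the integral \eqref{S} agrees almost
everywhere on $\Gm'$ with an element of $H_0^\om(\Gm,\rho)$ of norm $O(\|f\|)$. For regular weights
this agrees with Definition \ref{bdd}, by Theorem \ref{general}. Lemma \ref{carl} shows that
\eqref{A} now always holds and that \eqref{B} is equivalent to \eqref{W}. Thus
\begin{equation}\label{regcase}
\text{for a regular weight, $S$ is bounded if and only if \eqref{W} holds.}
\end{equation}

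\subsection{The case of general weights}

\begin{lemma}\label{auto}
If $\rho$ is a positive weight and $S$ is bounded in $H_0^\om(\Gm,\rho)$, then $\rho$ is regular.
\end{lemma}

\begin{proof}
Fix $t_0\in\Gm'$ and put $r=\frac12d(t_0)$, $B=B(t_0,r)$ and
$$N=\sup_{\Gm\cap B}\rho+\om(r)[\rho]_{\Gm\cap B}.$$
We have to prove that $N\lesssim\rho(t_0)$.

\emph{Step 1.} Let $g$ have compact support in $\Gm\cap B$, with $[g]_\Gm\le1$, and let $f=g/\rho$.
Then $\|f\|\lesssim1$ and $\|(\cdot-t_0)f\|\lesssim r$. Multiply the identity
$$S\big((\cdot-t_0)f\big)(t)-(t-t_0)Sf(t)=\frac1{\pi i}\int_\Gm f\,d\tau$$
by $\rho(t)$. On $\Gm\cap B$ the left side becomes a function which is $O(r\om(r))$ and has seminorm
$O(r)$. Hence
\begin{equation}\label{comm}
N\left|\int_\Gm\frac g\rho\,d\tau\right|\lesssim r\om(r).
\end{equation}
The integral is non-zero for some $g$, so $N<\infty$.

Let $\chi\in C_0^\infty(B)$ satisfy $\chi(t_0)=1$ and $|\chi|+r|\nabla\chi|\lesssim1$, and put
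$\Phi=\cC(\chi/\rho)$. Since $\chi/\rho\in H^\om(\Gm)$, the function $\Phi$ is continuous up to
$\Gm$ from both sides. Let $z\in B\setminus\Gm$ and $s=\dist(z,\Gm)$. On $\Gm$ the function
$\chi/(\cdot-z)$ has seminorm $O\big(1/(s\om(s))\big)$. As $\om(r)/\om(s)\le r/s$, we obtain from
\eqref{comm}
\begin{equation}\label{growth}
N|\Phi(z)|\lesssim\left(\frac r{\dist(z,\Gm)}\right)^2,\qquad z\in B\setminus\Gm .
\end{equation}

\emph{Step 2.} Since $\|\chi/\rho\|\lesssim1/\om(r)$, the functions
$$a_\pm=\rho\,\Phi^\pm=\tfrac12\big(\rho S(\chi/\rho)\pm\chi\big)$$
have seminorm $O(1/\om(r))$. Also $a_+(t_0)-a_-(t_0)=1$. We fix the sign $\pm$ so that
$|a_\pm(t_0)|\ge\frac12$. For a small constant $c$ we have $|a_\pm-a_\pm(t_0)|\le\frac14$ on
$\Gm(t_0,cr)$. So on this set $\arg a_\pm$ has a branch $\vartheta$ which is $O(1)$ and has seminorm
$O(1/\om(r))$. Because $\rho$ is positive, $\vartheta$ is also an argument of $\Phi^\pm$.

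\emph{Step 3.} Let $\vi_\pm(\zeta_0)=t_0$ and $h(\xi)=\vi_\pm(\zeta_0e^{\pm i\lb\xi})$ for
$|\xi|<4$. Here $\lb\le\frac1{10}$ is the largest number for which the image of $h$ lies in
$B(t_0,cr)$. This image has diameter $\approx r$. The map $h$ sends the upper half-disc conformally
into $G^\pm$ and the real diameter into $\Gm$. By quasisymmetry, for some $\gm>0$ depending only on
$\Gm$,
$$|h(\xi)-h(\xi')|\lesssim r|\xi-\xi'|^\gm,\qquad\dist(h(\xi),\Gm)\gtrsim r|\im\xi|^{1/\gm}.$$
Hence $\vartheta\circ h$ is H\"older of order $\gm\al_0$ on $(-4,4)$, with norm $O(1)$. The Schwarz
integral of a smooth truncation of this function is a function $v$, analytic in the upper half-plane
and continuous on its closure, such that $|v|\lesssim1$ and $\im v=\vartheta\circ h$ on $[-2,2]$.

The function $\Psi=N\,e^{-v}\,\Phi\circ h$ is analytic in the upper half of the disc $|\xi|<2$,
continuous up to the diameter and real on it. By reflection it is analytic in the whole disc, and
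$|\Psi(\xi)|\lesssim|\im\xi|^{-2/\gm}$ by \eqref{growth}. Therefore
$$\log|\Psi(0)|\le\frac1{2\pi}\int_0^{2\pi}\log|\Psi(e^{is})|\,ds\le C .$$
Thus $N|\Phi^\pm(t_0)|\lesssim1$. Since $|\Phi^\pm(t_0)|\ge1/(2\rho(t_0))$, we get
$N\lesssim\rho(t_0)$.
\end{proof}

Lemma \ref{auto} and \eqref{regcase} yield the main result.

\begin{theorem}\label{main}
Let $\Gm$ be a chord-arc curve, $Z\subsetneq\Gm$ any closed set and $\rho$ any positive continuous
function on $\Gm\setminus Z$. The operator $S$ is bounded in $H_0^\om(\Gm,\rho)$ if and only if
$\rho$ satisfies \eqref{reg0} for some $\dl_0>0$ and $w=\om(d)/\rho$ satisfies \eqref{W}.
\end{theorem}

Under these conditions $w$ is integrable. So all elements of the space are integrable, and $S$ acts
on them by formula \eqref{S}.

\subsection{Reduction to the Muckenhoupt condition}

Put $\mu(t,r)=\frac1r\int_{\Gm(t,r)}w\,|d\tau|$. Recall that $w\in A_1$ if $\mu(t,r)\lesssim w(t)$
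for all $r$ and almost all $t$. In this case $\log w\in BMO(\Gm)$, and $w^p\in A_1$ for some $p>1$.
The set $Z$ is \emph{porous} if each $\Gm(t,r)$ with $t\in\Gm$, $r\le1$ contains a point where
$d\gtrsim r$.

\begin{theorem}\label{A1}
Let $|Z|=0$ and let $\rho$ be regular. Then \eqref{W} holds if and only if $Z$ is porous, $w\in A_1$,
and $d^\dl w\in A_1$ for some $\dl>0$.
\end{theorem}

\begin{proof}
We use the relation
\begin{equation}\label{sum}
W(t,r):=\int_\Gm\frac{w(\tau)\,|d\tau|}{|\tau-t|+r}\approx\sum_{k\ge0}\mu(t,2^kr).
\end{equation}

\emph{The ``only if'' part.} The bound $\mu(t,r)\lesssim w(t)$ follows from regularity for
$r\le\dl_0d(t)$, and from \eqref{W} for larger $r$. So $w\in A_1$.

If $d(t)\le r\le1$ and $\tau\in\Gm(t,r)\setminus Z$, then $d(\tau)\le2r$, and so
$W(t,r)\lesssim W(\tau,d(\tau))\lesssim w(\tau)$. Averaging in $\tau$ gives
$W(t,r)\lesssim\mu(t,r)$. For $\sigma_k=\sum_{i\ge k}\mu(t,2^id(t))$ this says that
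$\sigma_k\lesssim\sigma_k-\sigma_{k+1}$ as long as $2^kd(t)\le1$. Hence $\sigma_k$ decreases
geometrically, and for some $0<\dl\le1$
\begin{equation}\label{decay}
\mu(t,r)\lesssim\left(\frac{d(t)}r\right)^\dl w(t),\qquad t\in\Gm',\quad r>0 .
\end{equation}
Here the case $r<d(t)$ follows from $w\in A_1$, and the case $r>1$ from the case $r=1$. Since
$d\le d(t)+r$ on $\Gm(t,r)$, we conclude that $d^\dl w\in A_1$.

Finally, for $\tau\in\Gm(t,r)\setminus Z$ we have
$\mu(t,r)\lesssim\mu(\tau,2r)\lesssim(d(\tau)/r)^\dl w(\tau)$. So the mean of $(r/d)^\dl$ over
$\Gm(t,r)$ is bounded, and $Z$ is porous.

\emph{The ``if'' part.} Let $r\le1$. By porosity the mean of $d^\dl$ over $\Gm(t,r)$ is
$\gtrsim r^\dl$. Since $w\in A_1$, we have $w\gtrsim\mu(t,r)$ almost everywhere on $\Gm(t,r)$. Hence
$$r^\dl\mu(t,r)\lesssim\frac1r\int_{\Gm(t,r)}d^\dl w\,|d\tau|\lesssim d(t)^\dl w(t).$$
Inserting this in \eqref{sum}, we obtain \eqref{W}.
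\end{proof}

\subsection{The case of power and radial weights}

The Assouad dimension $\dim_AZ$ is the infimum of those $D$ for which every set $Z\cap B(t,r)$ can
be covered by $O((r/s)^D)$ discs of radius $s\le r$. On a chord-arc curve this covering property is
equivalent to
\begin{equation}\label{assouad}
|\{\tau\in\Gm(t,r):\ d(\tau)<s\}|\lesssim r\,(s/r)^{1-D},\qquad t\in\Gm,\quad s\le r\le1 .
\end{equation}
The link between this dimension and the Muckenhoupt properties of powers of $d$ is known; see
\cite{DILTV}.

\begin{corollary}
Let $Z\ne\emptyset$ and $|Z|=0$, and let $\om(r)=r^\al$, $0<\al<1$. The operator $S$ is bounded in
$H_0^\om(\Gm,d^\bt)$ if and only if
$$\al<\bt<\al+1-\dim_AZ .$$
It is bounded for at least one positive weight if and only if $\dim_AZ<1$.
\end{corollary}

\begin{proof}
Here $w=d^{-\gm}$ with $\gm=\bt-\al$. If $0<\gm<1-\dim_AZ$, then \eqref{assouad} gives
$\mu(t,r)\lesssim r^{-\gm}$, and \eqref{W} follows from \eqref{sum}.

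Conversely, assume \eqref{W}. Taking $r=1$ in \eqref{decay} and letting $t$ approach $Z$, we get
$\gm\ge\dl>0$. Next, $d^{-p\gm}\in A_1$ for some $p>1$. By porosity the mean of $d^{-p\gm}$ over
$\Gm(t,r)$ is $O(r^{-p\gm})$. Chebyshev's inequality gives \eqref{assouad} with $D=1-p\gm$, so
$\gm<1-\dim_AZ$.

For any admissible weight we saw that the means of $(r/d)^\dl$ are bounded. This gives
$\dim_AZ\le1-\dl$ in the same way.
\end{proof}

\begin{remark}
Let $Z=\{t_0\}$ and $\rho(t)=\phi(|t-t_0|)$, and regard $w=\om/\phi$ as a function of $x=|t-t_0|$,
$0<x\le\ell=\max_\Gm|t-t_0|$. Then \eqref{W} reads
$$\frac1x\int_0^xw(y)\,dy+\int_x^\ell\frac{w(y)}y\,dy\lesssim w(x).$$
These are the two Hardy operators on which the method of \cite{S1} rests. The inequality is the
Bari--Stechkin--Zygmund condition for $x\om(x)/\phi(x)$. By Theorem \ref{main} it is necessary for
every radial weight, and not only for powers.
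\end{remark}

\section{Singular integral equations in weighted H\"older spaces}\label{sec6}

In this section $\Gm$ is a chord-arc curve, $|Z|=0$, and $\rho$ is a positive weight for which $S$
is bounded in $X=H_0^\om(\Gm,\rho)$. By \eqref{W} we have $w\gtrsim1$, so $X$ contains all Lipschitz
functions. By Theorem \ref{A1}, $X\subset L^p(\Gm)$ for some $p>1$. Both remarks apply to every
regular weight satisfying \eqref{W}.

Let $\cM$ be the algebra of bounded functions $a$ on $\Gm'$ such that
$$|a(\tau)-a(t)|\lesssim\frac{\om(|\tau-t|)}{\om(d(t))}\qquad\text{for }|\tau-t|\le\tfrac12d(t).$$
By \eqref{norm} they are multipliers of $X$. They need not have one-sided limits at any point of
$Z$. We put $P=\cC^+$ and $Q=-\cC^-$, so that $P+Q$ is the identity and $P-Q=S$, and we consider
$$A=aP+bQ,\qquad a,b\in\cM .$$

\subsection{On Smirnov classes}

Let $\cN$ be the algebra of functions $\Phi$ analytic in $\CC\setminus\Gm$ such that
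$\Phi\circ\vi_+$ and, for some $n$, $\zeta^{-n}\Phi(\vi_-(\zeta))$ belong to the Smirnov class $N^+$
of the disc and of its exterior respectively. It contains all rational functions whose finite poles
lie on $\Gm$. We need the following known facts. They rest on the Cauchy formula in $E^1$
\cite[Ch.~10]{Dur}, on David's theorem \cite{Da}, and on Lavrentiev's theorem that $\vi_\pm'$ are
outer with $|\vi_\pm'|\in A_\infty$; see \cite{JK}, \cite{Po}.

\begin{itemize}
\item[(N1)] If $\Phi\in\cN$ and $\Phi^\pm\in L^1(\Gm)$, then $\Phi-\cC(\Phi^+-\Phi^-)$ is a
polynomial.
\item[(N2)] If $f\in L^p(\Gm)$, $p>1$, then $\cC f\in\cN$. If $f\in L^p(\Gm)$ for all $p<\infty$,
then $(\cC f)\circ\vi_\pm\in H^1$, so $e^{\cC f}$ and $e^{-\cC f}$ belong to $\cN$.
\item[(N3)] Composition with $\vi_\pm$ maps $BMO(\Gm)$ onto $BMO$ of the circle \cite{Jo}.
\end{itemize}

By (N1) and (N2), $P$ and $Q$ are projections in $X$. Moreover, the substitution $\Phi=\cC f$ turns
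the equation $Af=g$ into the equivalent problem
\begin{equation}\label{RP}
a\Phi^+-b\Phi^-=g,\qquad\Phi\in\cN,\quad\Phi^\pm\in X,\quad\Phi(\infty)=0 .
\end{equation}

\subsection{The Fredholm criterion}

Fix a point $z_0\in G^+$.

\begin{theorem}\label{fred}
Let $a,b\in\cM$. The operator $A=aP+bQ$ is Fredholm in $H_0^\om(\Gm,\rho)$ if and only if
$\inf|a|>0$, $\inf|b|>0$ and
\begin{equation}\label{fact}
\frac{b(t)}{a(t)}=(t-z_0)^\vk e^{\psi(t)},\qquad t\in\Gm',
\end{equation}
where $\vk$ is an integer, $\psi\in BMO(\Gm)$ is continuous on $\Gm'$, and the function
$$w_\psi=w\exp\left(-\tfrac12\re S\psi\right)$$
satisfies \eqref{W}. In this case the kernel of $A$ has dimension $\max(\vk,0)$ and its range has
codimension $\max(-\vk,0)$.
\end{theorem}

\begin{proof}
\emph{The ``if'' part.} Put $Y=e^{\cC\psi}$ in $G^+$ and $Y=(z-z_0)^{-\vk}e^{\cC\psi}$ in $G^-$. Then
$aY^+=bY^-$, and $Y,1/Y\in\cN$ by (N2).

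We check that $Y^+$ is a regular weight. Let $t\in\Gm'$ and $r=cd(t)$, where $c$ is a small
constant. By the chord-arc condition, $\Gm(t,4r)$ lies in an arc of $\Gm'$ of length $O(r)$. Since
$\psi$ is continuous on this arc, \eqref{fact} gives $[\psi]_{\Gm(t,4r)}\lesssim1/\om(r)$. Take a
smooth cut-off $\chi$ equal to $1$ on $B(t,2r)$ and supported in $B(t,4r)$. By Corollary \ref{PP},
$\cC^+\big(\chi(\psi-\psi(t))\big)$ has seminorm $O(1/\om(r))$. On $B(t,r)$ the derivative of
$\cC\big((1-\chi)(\psi-\psi(t))\big)$ is at most a constant times
$$\int_{\Gm\setminus B(t,2r)}\frac{|\psi(\tau)-\psi(t)|}{|\tau-t|^2}\,|d\tau|\lesssim\frac1r .$$
Here we used that $\psi\in BMO$ and that $\psi(t)$ differs boundedly from the mean of $\psi$ over
$\Gm(t,r)$. So $[\cC^+\psi]_{\Gm(t,r)}\lesssim1/\om(r)$, and $Y^+$ is regular.

Thus $\rho_1=\rho Y^+$ is regular, and $\om(d)/|\rho_1|\approx w_\psi$ because $\re\psi$ is bounded.
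By \eqref{regcase}, $S$ is bounded in $X_1=H_0^\om(\Gm,\rho_1)$. Multiplication by $Y^+$ or by $Y^-$
maps $X_1$ isomorphically onto $X$.

Let $g\in X$ and $h=g/(aY^+)\in X_1$. If $\Phi$ solves \eqref{RP}, then $\Phi/Y\in\cN$ has boundary
values in $X_1\subset L^1(\Gm)$ and jump $h$. By (N1),
\begin{equation}\label{sol}
\Phi=Y\,(\cC h+p)
\end{equation}
with a polynomial $p$. Conversely, \eqref{sol} solves \eqref{RP} whenever it vanishes at infinity.
For $\vk\ge0$ this means that $\deg p<\vk$. For $\vk<0$ it means that $p=0$ and
$\int_\Gm h(\tau)\tau^k\,d\tau=0$ for $0\le k<|\vk|$, and these functionals are bounded and linearly
independent. So $A$ is Fredholm, with the stated defect numbers.

\medskip
\emph{The ``only if'' part.} Let $A$ be Fredholm.

\emph{Step 1: the coefficients do not degenerate.} Fix $t\in\Gm'$. For small $s$ choose $z\in G^-$
with $|z-t|\approx\dist(z,\Gm)\approx s$, and put
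$$f_s(\tau)=\frac{s\,\om(s)}{\rho(t)\,(\tau-z)} .$$
Then $Af_s=af_s$. As $s\to0$ we have $f_s\to0$ uniformly, while $\|f_s\|\approx1$ by \eqref{norm},
with constants independent of $t$.

Also $\|(a-a(t))f_s\|\to0$. Away from $t$ this holds because $w\gtrsim1$. For $\tau,\tau'$ near $t$
with $x=|\tau-t|\le|\tau'-t|$, the increment of $(a-a(t))f_s$ is at most
$$C_t\,\om(s)\left(\om(|\tau-\tau'|)+\om(x)\min\Big\{1,\frac{|\tau-\tau'|}{x+s}\Big\}\right)
\le2C_t\,\om(s)\,\om(|\tau-\tau'|).$$
If $\inf|a|=0$, we therefore obtain $f_n$ with $\|f_n\|\approx1$, $f_n\to0$ pointwise and
$\|Af_n\|\to0$. Such a sequence has no convergent subsequence, which is impossible for a Fredholm
operator. For $b$ one takes $z\in G^+$. So we may assume that $A=P+qQ$, where $q=b/a$ is invertible
in $\cM$.

\emph{Step 2: a canonical solution.} Let $\mathcal{S}$ be the set of $\Phi\in\cN$ with
$\Phi^\pm\in X$ and $\Phi^+=q\Phi^-$. It consists of the functions $\cC f+p$, with $p$ a polynomial
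and $Af=(q-1)p$. The range of $A$ has finite codimension, so $\mathcal{S}\ne\{0\}$. A non-zero
element of $\mathcal{S}$ cannot vanish identically in $G^-$, and the elements vanishing at infinity
form a finite-dimensional space. So there is $Y\in\mathcal{S}$ with $Y(z)\sim z^{-\vk}$ at infinity
and with the largest possible integer $\vk$.

The function $Y$ has no zero $z_1\notin\Gm$, since otherwise $Y/(z-z_1)\in\mathcal{S}$. Suppose that
$Y^+(t_1)=0$ with $t_1\in\Gm'$. Choose $\psi_1\in H^\om(\Gm)$ with $e^{\psi_1}=q$ near $t_1$. Then
$Ye^{-\cC\psi_1}$ is continuous across $\Gm$ near $t_1$, hence analytic there, and it vanishes at
$t_1$. Again $Y/(z-t_1)\in\mathcal{S}$, a contradiction. So $Y^\pm$ have no zeros on $\Gm'$.

We now replace $q$ by $q_0=(t-z_0)^{-\vk}q$ and multiply $Y$ by $(z-z_0)^\vk$ in $G^-$, so that
$Y(\infty)=1$ and $Y^+=q_0Y^-$. The operator $A_0=P+q_0Q$ differs by an operator of finite rank from
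$A\big(P+(t-z_0)^{-\vk}Q\big)$. The second factor is Fredholm by the ``if'' part, so $A_0$ is
Fredholm. It is injective by the maximality of $\vk$. Hence
\begin{equation}\label{below}
\|f\|\lesssim\|A_0f\|,\qquad f\in X .
\end{equation}
If $h\in H^\om(\Gm)$, then $\cC^\pm h\in H^\om(\Gm)\subset\cM$. So, by (N1) and \eqref{below},
\begin{equation}\label{key}
Y\,\cC h=\cC f,\qquad\text{where}\quad A_0f=Y^+h,\quad\|f\|\lesssim\|Y^+h\| .
\end{equation}

\emph{Step 3: $Y^+$ is regular.} Let $t\in\Gm'$ and $B=B(t,r)$, where $r=cd(t)$ and $c\le\ve/2$ is a
small constant. Multiplying a local logarithm of $q_0$ by a cut-off, we get a function $\psi_t$ on
$\CC$ which vanishes outside $2B$ and satisfies $[\psi_t]\lesssim1/\om(r)$ and $e^{\psi_t}=q_0$ on
$\Gm\cap B$. By Lemma \ref{local},
$$|\cC\psi_t|\lesssim1\ \text{ on }B\setminus\Gm,\qquad[\cC^+\psi_t]_{\Gm\cap B}\lesssim1/\om(r).$$
The function $Y_t=Ye^{-\cC\psi_t}$ extends to a bounded analytic function without zeros in $B$. Put
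$M=\sup_B|Y_t|$ and $M'=\sup_{\frac12B}|Y_t|$.

By Lemmas \ref{dual} and \ref{carl} there is $H\in C_0^\infty(\frac14B)$ with $[H]\le1/\om(r)$ and
$|I(H)|\gtrsim r$. For $z\in B\setminus\Gm$ let $h(\tau)=(\tau-z)H(\tau)$, so that $\cC h(z)=I(H)$.
Cauchy's estimate for $Y_t$ on $\frac14B$ and \eqref{norm} give $\|Y^+h\|\lesssim rM'/w(t)$. By
\eqref{key} and \eqref{off},
$$r\,|Y(z)|\lesssim|Y(z)\,\cC h(z)|\lesssim w(t)\|Y^+h\|\lesssim rM' .$$
Thus $M\lesssim M'$. The positive harmonic function $\log(2M/|Y_t|)$ in $B$ is therefore $O(1)$ at
some point of $\frac12B$. By Harnack's inequality, $|Y_t'/Y_t|\lesssim1/r$ on $\frac12B$. Hence
$Y^+=Y_te^{\cC^+\psi_t}$ satisfies \eqref{reg0} for $\tau\in\frac12B$.

So $\rho_1=\rho Y^+$ is regular. By \eqref{key}, $\|Y^+\cC^+h\|=\|Pf\|\lesssim\|Y^+h\|$. This means
that $S$ is bounded in $X_1=H_0^\om(\Gm,\rho_1)$. By \eqref{regcase}, the function $w_1=w/|Y^+|$
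satisfies \eqref{W}.

\emph{Step 4: the representation \eqref{fact}.} Let $f\in X$ and $h=A_0f/Y^+\in X_1$. Both $\cC f$
and $Y\cC h$ solve problem \eqref{RP} for $A_0$ with right side $A_0f$. Since $A_0$ is injective,
$\cC f/Y=\cC h\in\cN$. Taking $f=1$ and $f=1/(t-z_0)$, we see that $1/Y\in\cN$. Consequently
$Y\circ\vi_\pm$ are outer functions.

Let $L$ be a branch of $\log Y$ in $G^+\cup G^-$ with $L(\infty)=0$. By Theorem \ref{A1}, $w$ and
$w_1$ belong to $A_1$. Hence
$$\re L^\pm=\log w-\log w_1+O(1)\in BMO(\Gm).$$
The functions $Y\circ\vi_\pm$ are outer and conjugation preserves $BMO$ on the circle. So (N3) shows
that $L\in\cN$ and $L^\pm\in BMO(\Gm)$. The function $\psi=L^+-L^-$ is then in $BMO(\Gm)$, is
continuous on $\Gm'$ and satisfies $e^\psi=q_0$, which is \eqref{fact}. Finally, $L=\cC\psi$ by
(N1). Hence $w_\psi\approx w_1$, and $w_\psi$ satisfies \eqref{W}.
\end{proof}

For a single node no choice of logarithm remains.

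\begin{corollary}
Let $Z=\{t_0\}$, let $a,b\in\cM$ be bounded away from zero, and let $\psi$ be a continuous logarithm
of $b/a$ on $\Gm'$. Then $aP+bQ$ is Fredholm in $H_0^\om(\Gm,\rho)$ if and only if
$\psi\in BMO(\Gm)$ and $|t-t_0|^\vk w_\psi(t)$ satisfies \eqref{W} for some integer $\vk$. This
integer is the index.
\end{corollary}

\begin{proof}
Up to a constant, the exponent in \eqref{fact} must be $\psi-\vk\log(t-z_0)$, and $\log(t-z_0)$ is
bounded on $\Gm'$. By (N1), its Cauchy integral equals $\log\frac{z-t_0}{z-z_0}$ in $G^-$ and a
branch of $\log(z-t_0)$ in $G^+$. It remains to apply Theorem \ref{fred}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin. \emph{Elliptic Partial Differential Equations
and Quasiconformal Mappings in the Plane}. Princeton Univ. Press, 2009.

\bibitem{BK} A. B\"ottcher and Yu. I. Karlovich. \emph{Carleson Curves, Muckenhoupt Weights, and
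Toeplitz Operators}. Birkh\"auser, 1997.

\bibitem{Ca} S. Campanato. Propriet\`a di h\"olderianit\`a di alcune classi di funzioni.
\emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963), 175--188.

\bibitem{Da} G. David. Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe.
\emph{Ann. Sci. \'Ecole Norm. Sup.} 17 (1984), 157--189.

\bibitem{Du} R. V. Duduchava. On the boundedness of the singular integral operator in H\"older
spaces with weight (Russian). \emph{Mat. Issled.} 5 (1970), no.~1, 56--76.

\bibitem{DS} R. Duduchava and F.-O. Speck. Singular integral equations in special weighted spaces.
\emph{Georgian Math. J.} 7 (2000), 633--642.

\bibitem{Dur} P. L. Duren. \emph{Theory of $H^p$ Spaces}. Academic Press, 1970.

\bibitem{DILTV} B. Dyda, L. Ihnatsyeva, J. Lehrb\"ack, H. Tuominen and A. V. V\"ah\"akangas.
Muckenhoupt $A_p$-properties of distance functions and applications to Hardy--Sobolev-type
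inequalities. \emph{Potential Anal.} 50 (2019), 83--105.

\bibitem{Dy} E. M. Dyn'kin. Smoothness of Cauchy type integrals (Russian). \emph{Zap. Nauchn. Sem.
LOMI} 92 (1979), 115--133.

\bibitem{Gu} E. G. Guseinov. The Plemelj--Privalov theorem for generalized H\"older classes.
\emph{Russian Acad. Sci. Sb. Math.} 75 (1993), 165--182.

\bibitem{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden. Weighted norm inequalities for the conjugate
function and Hilbert transform. \emph{Trans. Amer. Math. Soc.} 176 (1973), 227--251.

\bibitem{JK} D. S. Jerison and C. E. Kenig. Hardy spaces, $A_\infty$, and singular integrals on
chord-arc domains. \emph{Math. Scand.} 50 (1982), 221--247.

\bibitem{Jo} P. W. Jones. Homeomorphisms of the line which preserve BMO. \emph{Ark. Mat.} 21
(1983), 229--231.

\bibitem{Ka} B. A. Kats. The Riemann problem on a closed Jordan curve (Russian). \emph{Izv. Vyssh.
Uchebn. Zaved. Mat.} (1983), no.~4, 68--80.

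\bibitem{Le} A. K. Lerner. A note on the maximal operator on weighted Morrey spaces.
arXiv:2211.07974.

\bibitem{MMMM} J. J. Mar\'in, J. M. Martell, D. Mitrea and M. Mitrea. Characterizations of Lyapunov
domains in terms of Riesz transforms and the Plemelj--Privalov theorem. arXiv:2604.19143.

\bibitem{MMV} D. Mitrea, M. Mitrea and J. Verdera. Characterizing regularity of domains via Riesz
transforms on their boundaries. arXiv:1410.2444.

\bibitem{Mu} N. I. Muskhelishvili. \emph{Singular Integral Equations}. Noordhoff, 1953.

\bibitem{Po} Ch. Pommerenke. \emph{Boundary Behaviour of Conformal Maps}. Springer, 1992.

\bibitem{Ro} R. Rochberg. Toeplitz operators on weighted $H^p$ spaces. \emph{Indiana Univ. Math.
J.} 26 (1977), 291--298.

\bibitem{Sa} V. V. Salaev. Direct and inverse estimates for a singular Cauchy integral along a
closed curve. \emph{Math. Notes} 19 (1976), 221--231.

\bibitem{SGS} V. V. Salaev, E. G. Guseinov and R. K. Seifullaev. The Plemelj--Privalov theorem.
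\emph{Dokl. Akad. Nauk SSSR} 315 (1990), 790--793.

\bibitem{S3} N. Samko. Singular integral operators in weighted spaces with generalized H\"older
condition. \emph{Proc. A. Razmadze Math. Inst.} 120 (1999), 107--134.

\bibitem{S2} N. Samko. Fredholmness of singular integral operators in weighted Morrey spaces.
\emph{Proc. A. Razmadze Math. Inst.} 148 (2008), 51--68.

\bibitem{S1} N. Samko. Weighted Hardy and singular operators in Morrey spaces. \emph{J. Math. Anal.
Appl.} 350 (2009), 56--72; arXiv:0808.2390.

\bibitem{Si} I. B. Simonenko. Some general questions in the theory of the Riemann boundary problem.
\emph{Math. USSR Izv.} 2 (1968), 1091--1099.

\bibitem{So} A. P. Soldatov. \emph{One-Dimensional Singular Operators and Boundary Value Problems
of Function Theory} (Russian). Vysshaya Shkola, Moscow, 1991.

\bibitem{Vi} A. Visintin. Generalized coarea formula and fractal sets. \emph{Japan J. Indust. Appl.
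Math.} 8 (1991), 175--201.

\end{thebibliography}

\end{document}
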